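\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Supersingular MASAs and generic MASAs]{Supersingular MASAs and generic MASAs \\ in type ${\rm II_1}$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

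\begin{abstract}
Every separable ${\rm II_1}$ factor has a singular maximal abelian $\ast$-subalgebra that is fixed pointwise by all the automorphisms normalizing it. If the factor has property Gamma, is not prime, or has a Cartan subalgebra, we can also arrange that these automorphisms are inner. This answers Popa's question on supersingular MASAs for all non-full factors. We also construct a separable ${\rm II_1}$ factor whose generic MASA is unique up to conjugacy and is not supersingular.
\end{abstract}

\subjclass[2020]{46L10, 46L36, 46L40}
\keywords{Singular maximal abelian $\ast$-subalgebras; Automorphisms; Property Gamma}

\maketitle

\section{Introduction}

Let $M$ be a ${\rm II_1}$ factor with separable predual and let $A \subset M$ be a maximal abelian $\ast$-subalgebra (MASA). Write $\Aut(M, A)$ for the group of all $\theta \in \Aut(M)$ with $\theta(A) = A$. The MASA $A$ is {\em singular} when every inner automorphism in $\Aut(M,A)$ is implemented by a unitary of $A$. It is {\em supersingular} (or ultrasingular) when this holds for every element of $\Aut(M,A)$. Popa proved in \cite{Po83} that singular MASAs always exist. He also showed that factors with countable outer automorphism group, such as property (T) factors, have supersingular MASAs, and he gave examples in the hyperfinite factor $R$ (see \cite[Section 5.1]{Po13}). Whether every separable ${\rm II_1}$ factor has a supersingular MASA is stated as an open problem in \cite{Po16}.

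Supersingularity is the conjunction of two properties:
\begin{itemize}
\item[(S1)] every element of $\Aut(M,A)$ fixes $A$ pointwise;
\item[(S2)] every automorphism of $M$ that fixes $A$ pointwise is inner.
\end{itemize}
The inductive constructions of \cite{Po83, Po16} exclude normalizing unitaries one small $\|\cdot\|_2$-ball at a time. This is possible because nearby unitaries implement automorphisms that are uniformly close on the unit ball of $M$. Arbitrary automorphisms that are close on a finite set enjoy no such uniformity, and this is the difficulty in both (S1) and (S2).

In this paper, we prove that every separable ${\rm II_1}$ factor $M$ has a singular MASA $A$ satisfying (S1). Moreover, given countably many irreducible subfactors $N_j \subset M$, each having a properly infinite pair of hyperfinite subfactors in the sense of \cite{Po19}, we can arrange that every element of $\Aut(M,A)$ agrees on each $N_j$ with an inner automorphism (see Theorem \ref{thm-main}). It follows that $M$ has a continuum of non-conjugate supersingular MASAs as soon as it has property Gamma, is not prime, has a Cartan subalgebra, or is a crossed product of $R$ (see Corollary \ref{cor-main}). No assumption is made on the size of the outer automorphism group. Thus the first half of Popa's question is settled for all factors, and the whole question for all non-full factors. We do not obtain (S2) for all full factors.

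Our MASAs are direct sums of MASAs of the kind introduced by Tauer \cite{Ta65}, built from orthogonal MASAs of matrix algebras as in \cite{SW07}. Their symmetries are read from the $A$-bimodule $\rL^2(M)$, as in \cite{NS02, DSS06}, and the part of this bimodule that we do not prescribe is made coarse by the method of \cite{Po18}. The main new ingredient is Lemma \ref{lem-test}, which replaces the missing uniformity.

In the last part of the paper, we show that neither (S1) nor supersingularity can be expected from a Baire category argument: there is a separable ${\rm II_1}$ factor in which every measure preserving transformation of a generic MASA extends to an automorphism (see Theorem \ref{thm-generic}).

\section*{Notation}

A ${\rm II_1}$ factor is called separable if its predual is. Its trace is $\tau$, and $\langle x, y\rangle = \tau(y^*x)$. We write $\rE_B$ for the trace preserving conditional expectation onto $B$. An automorphism $\theta$ of $M$ is {\em inner on} $N \subset M$ if $\theta|_N = \Ad(u)|_N$ for some $u \in \cU(M)$.

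A {\em matrix subalgebra} is a unital $\ast$-subalgebra $B \cong \mathbf M_n(\C)$, where $n$ is a power of $2$. Its {\em Pauli unitaries} are the $n^2$ tensor products of Pauli matrices, for a fixed identification of $B$ with a tensor power of $\mathbf M_2(\C)$. They form an orthonormal basis of $B$, and the average of $\Ad(b)$ over them is $\rE_{B' \cap M}$. Two subalgebras are {\em orthogonal} if their trace zero parts are orthogonal.

Following \cite{Po19}, two hyperfinite ${\rm II_1}$ subfactors $R_1, R_2 \subset N$ form a {\em properly infinite pair} if no nonzero $R_1$-$R_2$-subbimodule of $\rL^2(N)$ embeds in the coarse bimodule $\rL^2(R_1) \otimes \rL^2(R_2)$.

\section{Supersingular MASAs}\label{section:supersingular}

We use two known results. The first is the formula for moments of order four in Popa's free independence theorem.

\begin{lem}[{\cite{Po95}}]\label{lem-free}
Let $N \subset M$ be separable ${\rm II_1}$ factors with $N' \cap M = \C 1$. There are unitaries $v_n \in N$ such that, writing $g_n = v_n g v_n^*$, we have
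$$\lim_n \tau(g_n x h_n y) = \tau(g)\tau(h)\tau(xy) + \big(\tau(gh) - \tau(g)\tau(h)\big)\tau(x)\tau(y)$$
for all $g, h \in N$ and $x, y \in M$. In particular, $g_n \to \tau(g)1$ weakly.
\end{lem}

\begin{lem}[{\cite{BBRV02}}]\label{lem-pauli}
Let $n$ be a power of $2$. The Pauli unitaries of $\mathbf M_n(\C)$ other than $1$ can be partitioned into $n+1$ families of $n - 1$ commuting elements. Together with $1$, these families span $n+1$ pairwise orthogonal MASAs.
\end{lem}

From Lemma \ref{lem-pauli} we obtain MASAs with a prescribed correlation.

\begin{lem}\label{lem-bases}
Let $O$ be a matrix algebra, $I_0 \subset I$ finite sets and $\kappa \in (0,1)$ a dyadic number. There exist a matrix algebra $G \neq \C$ and MASAs $D_i \subset O \otimes G$, $i \in I$, such that:
\begin{itemize}
\item[(i)] $(\id \otimes \tau)(d) = \tau(d)1$ for all $d \in D_i$;
\item[(ii)] if $i \neq j$ and $a \in D_i$, $b \in D_j$ have trace zero, then $|\tau(ab)| \leq \kappa \|a\|_2\|b\|_2$, and $\tau(ab) = 0$ unless $i, j \in I_0$;
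\item[(iii)] there are selfadjoint $z_i \in D_i$, $i \in I_0$, with $\|z_i\| \leq \kappa^{-1/2}$, $\tau(z_i) = 0$, $\tau(z_i^2) = 1$ and $\tau(z_i z_j) = \kappa$ for $i \neq j$.
\end{itemize}
\end{lem}

\begin{proof}
Take $G = G_1 \otimes G_2$ with both factors large. Fewer than $\dim O$ of the MASAs of $O \otimes G_1$ given by Lemma \ref{lem-pauli} contain a nontrivial Pauli unitary of $O$. So there are pairwise orthogonal MASAs $C_i \subset O \otimes G_1$, $i \in I$, all orthogonal to $O$. Choose a projection $s_i \in C_i$ of trace $\kappa$ if $i \in I_0$, and put $s_i = 0$ otherwise. Let $F$ and $F_i$, $i \in I$, be pairwise orthogonal MASAs of $G_2$, and put
$$D_i = (C_i s_i \otimes F) \oplus (C_i(1 - s_i) \otimes F_i).$$
The partial trace over $G_2$ maps $D_i$ into $C_i$, which gives (i). The trace zero part of $D_i$ is the orthogonal sum of
$$(C_i \ominus \C) \otimes 1, \qquad C_i s_i \otimes (F \ominus \C), \qquad C_i(1 - s_i) \otimes (F_i \ominus \C).$$
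For $i \neq j$, only the two middle summands can have a nonzero pairing. For $a$ and $b$ in these summands, $\tau(ab) = \tau\big((\tau \otimes \id)(a)\,(\tau \otimes \id)(b)\big)$. The map $\tau \otimes \id$ has $\|\cdot\|_2$-norm $\tau(s_i)^{1/2}$ on $C_i s_i \otimes F$, which gives (ii). For (iii), take $z_i = \kappa^{-1/2} s_i \otimes z$, where $z \in F$ is a symmetry of trace zero.
\end{proof}

The next lemma is the key to (S2). We cannot put a given unitary $x$ in a matrix subalgebra containing a prescribed one, but we can nearly do so for $xq$, where $q$ is a very small projection in free position. A properly infinite pair allows us to recover $x$ from $xq$, with an error that does not depend on how small $q$ is.

\begin{lem}\label{lem-test}
Let $N \subset M$ be separable ${\rm II_1}$ factors such that $N' \cap M = \C 1$ and $N$ has a properly infinite pair. Let $B_1, B_2, B_3 \subset N$ be matrix subalgebras, $x \in \cU(N)$, $u_1, u_2 \in \cU(M)$ and $\delta = 2^{-r}$ with $r \geq 1$.

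Then there are matrix subalgebras $B_t \subset C_t \subset N$, $t = 1,2,3$, with the following property. If $\theta \in \Aut(M)$ and $v_1, v_2 \in \cU(M)$ satisfy $\theta|_{C_3} = \id$ and
$$\theta|_{C_t} = \Ad(v_t)|_{C_t}, \quad \|v_t - u_t\|_2 \leq \delta \qquad (t = 1, 2),$$
then $|1 - \langle x, \theta(x)\rangle| \leq 16\, \delta^{1/4}$.
\end{lem}

\begin{proof}
Let $(e_{ij})_{1 \leq i, j \leq n}$ be matrix units for $B_3$ and let $\mathcal P$ be its set of Pauli unitaries. Put $\lambda = \delta/n^2$ and $\rE = \rE_{B_3' \cap M}$.

{\bf Choice of $C_1$ and $C_2$.} Let $(R_1, R_2)$ be a properly infinite pair in $N$. We may conjugate $R_1$ and $R_2$ separately, so we may assume that $B_t \subset R_t$. Write $R_t$ as the closure of an increasing union of matrix subalgebras $R_{t,k} \supset B_t$. On the ${\rm C}^*$-algebra generated by $\bigcup_k R_{1,k} \otimes R_{2,k}^{\op}$, the average of the vector states given by $bxc$, for $b, c \in \mathcal P$, is disjoint from $\tau \otimes \tau$. These two states are therefore at distance $2$. Hence for $k$ large and $C_t = R_{t,k}$, there is a projection $\Pi \in C_1 \otimes C_2^{\op}$, which we let act on $\rL^2(M)$, such that
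\begin{equation}\label{eq-Pi}
(\tau \otimes \tau)(\Pi) < \delta^2\lambda \quad \text{and} \quad \|(1 - \Pi)(bxc)\|_2^2 \leq \delta^2 \lambda \quad (b, c \in \mathcal P).
\end{equation}

{\bf Choice of $q$.} For $\alpha = (i, \epsilon) \in \{1, \dots, n\} \times \{0,1\}$, put $y_\alpha = n^{1/2} e_{1i} x^\epsilon$. Put $z_{\alpha\beta} = y_\alpha^* y_\beta$, so that $\|z_{\alpha\beta}\|_2^2 = n$. There is a projection $q \in N$ of trace $\lambda$ such that
\begin{gather}
\sum_{\alpha, \beta} \|q z_{\alpha\beta} q - \tau(z_{\alpha\beta}) q\|_2^2 \leq 8n^3\lambda^2, \label{eq-q1} \\
\max\big(\|\rE(q)\|_2, \|\rE(xqx^*)\|_2\big) \leq 2\lambda\delta^{-1/2}, \label{eq-q2} \\
\|\Pi(u_1^* bx (q - \lambda) c u_2)\|_2 \leq \delta\lambda \quad (b, c \in \mathcal P). \label{eq-q3}
\end{gather}
Indeed, apply Lemma \ref{lem-free} to a projection of trace $\lambda$. In the limit, each of the $4n^2$ terms in \eqref{eq-q1} is at most $n\lambda^2$. The squares of the two norms in \eqref{eq-q2} tend to $\lambda^2 + (\lambda - \lambda^2)/n^2$. The square of the norm in \eqref{eq-q3} tends to $(\lambda - \lambda^2)(\tau \otimes \tau)(\Pi)$.

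{\bf Choice of $C_3$.} Consider the row $T = (y_\alpha q)_\alpha$ and the positive scalar matrix $Z = (\tau(z_{\alpha\beta}))_{\alpha, \beta}$. We compute norms of matrices over $N$ with $\operatorname{Tr} \otimes \tau$. By the Powers--St\o rmer inequality, the Cauchy--Schwarz inequality and \eqref{eq-q1},
$$\big\| |T| - Z^{1/2} \otimes q \big\|_2^2 \leq \|T^*T - Z \otimes q\|_1 \leq (8n^3\lambda^2)^{1/2}(2n\lambda)^{1/2} = 4n\lambda\delta^{1/2}.$$
Since $2n\lambda \leq \tau(e_{11})$, we can write $T = U|T|$ for a row $U = (U_\alpha)_\alpha$ over $N$ with $U^*U = 1 \otimes q$ and $UU^* \leq e_{11}$. The $U_\alpha U_\beta^*$ are matrix units in $e_{11}Ne_{11}$ whose diagonal entries have trace $\lambda$. Extend them to a system of matrix units of size $n/\delta$ with unit $e_{11}$, and let $C_3$ be the matrix subalgebra generated by this system and $B_3$.

Let $(t_\alpha)_\alpha$ be the entries of $U(Z^{1/2} \otimes q)$ and put $w_\epsilon = n^{-1/2}\sum_i e_{i1} t_{(i,\epsilon)}$. Since $x^\epsilon q = n^{-1/2}\sum_i e_{i1} y_{(i,\epsilon)} q$, we have $\|w_\epsilon - x^\epsilon q\|_2^2 \leq 4\lambda\delta^{1/2}$. Also $\|w_0\|_2^2 = \lambda$. Thus $w = w_1 w_0^*$ belongs to $C_3$ and
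\begin{equation}\label{eq-w}
\|w - xq\|_1 \leq 4\lambda\delta^{1/4}.
\end{equation}

{\bf The estimate.} Let $\theta, v_1, v_2$ be as in the statement. We have $\langle w, \theta(x)\rangle = \langle w, x\rangle$ and $\langle xq, x\rangle = \lambda$. So \eqref{eq-w} gives
\begin{equation}\label{eq-est1}
|\lambda - \langle xq, \theta(x)\rangle| \leq 8\lambda\delta^{1/4}.
\end{equation}
The unitary operator $y \mapsto v_1^*\theta(y)v_2$ on $\rL^2(M)$ is $C_1$-$C_2$-bimodular, so it commutes with $\Pi$. It maps $bxc$ to the unitary element $\eta_{b,c} = v_1^* b\, \theta(x)\, c v_2$ of $M$. By \eqref{eq-Pi}, $\|(1 - \Pi)\eta_{b,c}\|_2 \leq \delta\lambda^{1/2}$. With \eqref{eq-q3} and $\|q - \lambda\|_2 \leq \lambda^{1/2}$, this yields
$$|\langle u_1^* bx(q - \lambda)cu_2, \eta_{b,c}\rangle| \leq 2\delta\lambda.$$
Since $\langle u_1^* bxcu_2, \eta_{b,c}\rangle$ is within $2\delta$ of $\langle v_1^* bxcv_2, \eta_{b,c}\rangle = \langle x, \theta(x)\rangle$, we get
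\begin{equation}\label{eq-est2}
|\langle u_1^* bxqcu_2, \eta_{b,c}\rangle - \lambda\langle x, \theta(x)\rangle| \leq 4\delta\lambda.
\end{equation}
Finally, $\langle xq, \theta(x)\rangle = \langle v_1^* bxqcv_2, \eta_{b,c}\rangle$. Put $d_t = v_t - u_t$. Since $\|\eta_{b,c}\| = 1$,
\begin{equation}\label{eq-est3}
|\langle xq, \theta(x)\rangle - \langle u_1^* bxqcu_2, \eta_{b,c}\rangle| \leq \lambda^{1/2}\big(\|d_1^* bxq\|_2 + \|qcd_2\|_2\big).
\end{equation}
The average of $\|d_1^* bxq\|_2^2$ over $b \in \mathcal P$ is $\tau(d_1d_1^*\,\rE(xqx^*))$. This is at most $4\lambda\delta^{1/2}$, by \eqref{eq-q2} and $\|d_1d_1^*\|_2 \leq 2\delta$. The same bound holds for the average of $\|qcd_2\|_2^2$. So for some $b$ and $c$, the right hand side of \eqref{eq-est3} is at most $4\lambda\delta^{1/4}$. Adding \eqref{eq-est1}, \eqref{eq-est2} and \eqref{eq-est3} and dividing by $\lambda$ proves the lemma.
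\end{proof}

\begin{thm}\label{thm-main}
Let $M$ be a separable ${\rm II_1}$ factor. Let $(N_j)_{j \in J}$ be a countable, possibly empty, family of subfactors such that $N_j' \cap M = \C 1$ and $N_j$ has a properly infinite pair.

Then there is a singular MASA $A \subset M$ such that every $\theta \in \Aut(M,A)$ fixes $A$ pointwise and is inner on each $N_j$. There is a continuum of such MASAs, no two of which are conjugate by an automorphism of $M$.
\end{thm}

\begin{proof}
We build a sequence of hyperfinite subfactors $P^t$, $t \geq 1$, and a MASA $A^t$ in a corner of each of them. Assign pairwise disjoint triples of indices $t$ to the elements of $J$. Put $M_t = N_j$ if $t$ is assigned to $j$, and $M_t = M$ if $t$ is unassigned.

A {\em task} is a tuple $(j, x, u_1, u_2, \delta)$, where $j \in J$, $\delta \in \{2^{-r} : r \geq 1\}$, and where $x$ and $u_1, u_2$ belong to fixed countable $\|\cdot\|_2$-dense subsets of $\cU(N_j)$ and $\cU(M)$ respectively. Allot distinct steps $k$ to the tasks, so that $k$ exceeds the three indices assigned to $j$.

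{\bf The construction.} Let $P_0^t \subset M_t$ be a matrix subalgebra of size $2^{t+2}$. Let $A_0^t$ be the span of four orthogonal minimal projections $f_1^t, \dots, f_4^t$ of $P_0^t$. Their sum $f^t$ has trace $2^{-t}$. We will define increasing matrix subalgebras $P_k^t \subset M_t$ and increasing MASAs $A_k^t \subset f^t P_k^t f^t$, with $P_k^t = P_0^t$ and $A_k^t = A_0^t$ for $k < t$.

The minimal projections of $A_k^t$ are called its {\em cells}. For $k \geq t$, the {\em children} of a cell of $A_{k-1}^t$ are the cells of $A_k^t$ under it. The three projections $f_i^t + f_4^t$, $i \leq 3$, are called {\em edges}, and the children of $f_i^t + f_4^t$ are $f_i^t$ and $f_4^t$. A {\em node} is a cell or an edge, together with its index $t$.

We list the nodes as they appear. At the beginning of step $k$ we append the three edges and then the four cells of $A_0^k$, and at the end of step $k$ we append the new cells. Fix an infinite set $L \subset \{1 - 2^{-n} : n \geq 1\}$ and give the $n$-th node $e$ the label $\kappa_e$ equal to the $n$-th smallest element of $L$. Thus the labels are distinct, and $\kappa_f \leq \kappa_e$ whenever $f \geq e$ are nodes with the same index. Fix a sequence $n_k \leq k$ taking each positive integer value infinitely often, and let $e_k$ be the $n_k$-th node.

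At step $k$, for each $t \leq k$, we choose matrix subalgebras $P_{k-1}^t \subset B_k^t \subsetneq P_k^t \subset M_t$ and, for each cell $p$ of $A_{k-1}^t$, a MASA $D_p$ of $(P_{k-1}^t)' \cap P_k^t$. We then put $A_k^t = \sum_p pD_p$. Let $(x_i)$ be a $\|\cdot\|_2$-dense sequence in $M$. We require the following.
\begin{itemize}
\item[(P1)] If step $k$ is allotted to a task $(j, x, u_1, u_2, \delta)$, the three algebras $B_k^t$ assigned to $j$ satisfy the conclusion of Lemma \ref{lem-test}.
\item[(P2)] The $D_p$ satisfy (ii) and (iii) of Lemma \ref{lem-bases} with $\kappa = \kappa_{e_k}$. Here $I_0$ is the set of cells $p \leq e_k$ if $e_k$ has index $t$, and $I_0 = \emptyset$ otherwise.
\item[(P3)] Let $i, s, t \leq k$. Put $y_k = x_i$ if $s \neq t$, and $y_k = x_i - \rE_{B_k^t}(x_i)$ if $s = t$. Then
$$\sum_{p', q'} \Big| \|p' y_k q'\|_2^2 - \frac{\tau(p')\tau(q')}{\tau(p)\tau(q)} \|p y_k q\|_2^2 \Big| \leq 2^{-k},$$
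where $p'$, $q'$ run over the cells of $A_k^s$, $A_k^t$, and $p$, $q$ are the cells of $A_{k-1}^s$, $A_{k-1}^t$ above them.
\end{itemize}

To achieve this, first choose all the $B_k^t$, using Lemma \ref{lem-test} for (P1). Write $B_k^t = P_{k-1}^t \otimes O^t$ and apply Lemma \ref{lem-bases} to get $G^t$ and MASAs $D_p \subset O^t \otimes G^t$. For any unital embedding of $G^t$ in $(B_k^t)' \cap M_t$, (P2) holds with $P_k^t = B_k^t \vee G^t$.

By Lemma \ref{lem-bases}(i), $p' - \frac{\tau(p')}{\tau(p)}p$ belongs to $B_k^s \otimes (G^s \ominus \C)$, and likewise for $q'$. So the sum in (P3) is bounded by a fixed multiple of the largest of finitely many numbers $|\tau(g a h a')|$. Here $g \in G^s$ and $h \in G^t$ are Pauli unitaries, not both equal to $1$, while $a \in B_k^s y_k B_k^t$ and $a' \in B_k^t y_k^* B_k^s$ do not depend on the embeddings. We embed $G^1, \dots, G^k$ in this order, applying Lemma \ref{lem-free} each time to the irreducible inclusion $(B_k^t)' \cap M_t \subset (B_k^t)' \cap M$. If $s = t$, all the matrix entries of $a$ and $a'$ relative to $B_k^t$ have trace zero, so $\tau(gaha')$ tends to $\tau(g)\tau(h)\tau(aa') = 0$. If $s \neq t$, it is made small, by weak convergence, when the last nontrivial one of $g$ and $h$ is embedded. This gives (P3).

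Put $P^t = \bigvee_k P_k^t$ and $A^t = \bigvee_k A_k^t$. Choose partial isometries $w_t \in M$ with $w_t^*w_t = f^t$ and $\sum_t w_t w_t^* = 1$, and let
$$A = \bigoplus_t w_t A^t w_t^*.$$
This is a diffuse abelian von Neumann subalgebra of $M$. We use the $w_t$ to identify $A$ with $\bigoplus_t A^t$ and $\rL^2(M)$ with $\bigoplus_{s,t} f^s \rL^2(M) f^t$.

{\bf The bimodule $\rL^2(M)$.} For a node $e$ of index $t$, let $\cH_e$ be the sum of the spaces $e' \rL^2(P^t) e''$ over all pairs of distinct children $e', e''$ of $e$. Let $\cK$ be the sum of the spaces
$$f^s \rL^2(M) f^t \ \ (s \neq t), \qquad f^t \big(\rL^2(M) \ominus \rL^2(P^t)\big) f^t, \qquad f_i^t \rL^2(P^t) f_j^t \ \ (i \neq j,\ i, j \leq 3).$$
Since $f^t P_k^t f^t$ is spanned by matrix units between cells, we have an orthogonal decomposition into $A$-bimodules
\begin{equation}\label{eq-decomposition}
\rL^2(M) = \rL^2(A) \oplus \cK \oplus \bigoplus_e \cH_e.
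\end{equation}

Write $A^t = \rL^\infty(X_t, \mu_t)$, where $X_t$ is the Cantor space of branches of cells and $\mu_t$ is given by $\tau$. A vector $\xi \in f^s\rL^2(M)f^t$ defines a measure $\nu_\xi$ on $X_s \times X_t$ by $\nu_\xi(p \times q) = \|p\xi q\|_2^2$. We claim that $\nu_\xi \ll \mu_s \times \mu_t$ for all $\xi$ in each summand of $\cK$. It suffices to check this on a total set.

For the first two kinds of summands, take $\xi = f^s x_i f^t$ or $\xi = f^t(x_i - \rE_{P^t}(x_i))f^t$ respectively. Let $y_k$ be as in (P3), and let $h_k$ be the function equal to $\|p y_k q\|_2^2/(\tau(p)\tau(q))$ on each product $p \times q$ of cells of $A_k^s$ and $A_k^t$. For such cells,
$$\|p\xi q\|_2 \leq \|p y_{k+1} q\|_2 \leq \|p y_k q\|_2.$$
This is trivial if $s \neq t$, and holds for $s = t$ because $1 - \rE_{B_{k+1}^t}$ and $1 - \rE_{P^t}$ are $P_k^t$-bimodular orthogonal projections. By (P3), we get $\|(h_{k+1} - h_k)_+\|_1 \leq 2^{-k-1}$ for $k$ large. Hence all these $h_k$ are dominated by one integrable function $h$, and $\nu_\xi \leq h \cdot (\mu_s \times \mu_t)$.

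For the third kind, we use the following formula. If $k \geq t$, if $p, q$ are cells of $A_{k-1}^t$, and if $v \in pP_{k-1}^t q$ and $v' \in P_{k-1}^t$, then
\begin{equation}\label{eq-step}
\langle (pa) v (qb), v'\rangle = \tau(ab) \langle v, v'\rangle \qquad (a \in D_p,\ b \in D_q).
\end{equation}
No node dominates both a cell under $f_i^t$ and a cell under $f_j^t$ when $i \neq j$ and $i, j \leq 3$. So if $v$ is a matrix unit between two such cells $p$ and $q$, then (P2), \eqref{eq-step} and induction show that $\nu_v$ is a multiple of the restriction of $\mu_t \times \mu_t$ to $p \times q$. This proves the claim.

{\bf An invariant of subbimodules.} Call a sequence $(a_n)$ in $A$ {\em admissible} if it is bounded, tends weakly to $0$, and satisfies $\limsup_n \|pa_n\|_2^2 \leq \tau(p)$ for every projection $p \in A$. For a nonzero $A$-subbimodule $\cH \subset \rL^2(M)$, put
$$\kappa(\cH) = \sup \, \limsup_n |\langle a_n \xi b_n, \xi\rangle|,$$
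the supremum being taken over unit vectors $\xi \in \cH$ and admissible sequences $(a_n)$, $(b_n)$. This number depends only on the isomorphism class of $\cH$, and $\kappa(\theta(\cH)) = \kappa(\cH)$ for $\theta \in \Aut(M,A)$. By the claim above, $\kappa(\cH) = 0$ if $\cH \subset \cK$. If $\cH$ consists of $A$-central vectors, then $\kappa(\cH) \geq 1$, as one sees by taking weakly null unitaries $a_n$ and $b_n = a_n^*$. We now show that
\begin{equation}\label{eq-kappa}
\kappa(\cH) = \kappa_e \quad \text{for every nonzero subbimodule } \cH \subset \cH_e.
\end{equation}
We omit the index $t$ of $e$.

For the steps $k$ with $e_k = e$, put $a_k = \sum_{p \leq e} p z_p$, where $p$ runs over the cells of $A_{k-1}$ and $z_p$ is given by (P2). This sequence is admissible, since $\rE_{A_{k-1}}(a_k) = 0$ and $\rE_{A_{k-1}}(a_k^2) = e$. By \eqref{eq-step}, $\langle a_k \xi a_k, \xi\rangle = \kappa_e\|\xi\|_2^2$ for $\xi \in \cH_e \cap P_{k-1}$. So the same holds in the limit for every $\xi \in \cH_e$, and $\kappa(\cH) \geq \kappa_e$.

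For the converse, let $v \in pP_k q$, where $p, q$ are cells of $A_k$ under distinct children of $e$, be a partial isometry from $q$ to $p$. Any node dominating both a cell under $p$ and a cell under $q$ dominates $e$, so its label is at most $\kappa_e$. Let $a, b \in A^t$ be orthogonal to $A_k$, with martingale differences $a_l, b_l \in A_l \ominus A_{l-1}$, $l > k$. As $a_l$ and $b_l$ are orthogonal to $P_{l-1}$, we have $\langle a_l v b_m, v\rangle = 0$ for $l \neq m$. Write $a_l = \sum p' a_{p'}$ and $b_l = \sum q' b_{q'}$, over the cells of $A_{l-1}$, with $a_{p'} \in D_{p'}$ and $b_{q'} \in D_{q'}$ of trace zero. By \eqref{eq-step}, (P2) and the Cauchy--Schwarz inequality,
$$|\langle a_l v b_l, v\rangle| \leq \kappa_e \sum_{p' \leq p,\, q' \leq q} \|p'vq'\|_2^2\, \|a_{p'}\|_2 \|b_{q'}\|_2 \leq \kappa_e \|pa_l\|_2 \|qb_l\|_2.$$
Summing over $l$ gives $|\langle avb, v\rangle| \leq \kappa_e\|pa\|_2\|qb\|_2$.

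Let $T$ be a weak limit point of the operators $\xi \mapsto a_n\xi b_n$, for two admissible sequences. It follows that $|\langle Tv, v\rangle| \leq \kappa_e\|v\|_2^2$. This also applies to $p'vq'$ for all later cells $p', q'$ of a common level, since $p'vq'$ is a multiple of a partial isometry of the same kind. On $\overline{AvA} = \rL^2(\nu_v)$, the operator $T$ is multiplication by a function, and we have just bounded by $\kappa_e$ the average of this function on every $p' \times q'$. So $T$ has norm at most $\kappa_e$ on $\overline{AvA}$. These subspaces span $\cH_e$ and reduce the normal operator $T$. Hence $\|T|_{\cH_e}\| \leq \kappa_e$, which proves \eqref{eq-kappa}.

{\bf $A$ is a singular MASA satisfying (S1).} Two subbimodules that are not orthogonal have isomorphic nonzero subbimodules, by polar decomposition. Therefore the $A$-central vectors are orthogonal to $\cK$ and to all the $\cH_e$. By \eqref{eq-decomposition}, $A$ is a MASA. For the same reason, since the labels are distinct and lie in $(0,1)$, every $\theta \in \Aut(M,A)$ satisfies $\theta(\cH_e) = \cH_e$ for all nodes $e$. The left support of $\cH_e$ in $A$ is $e$. So $\theta$ fixes all the cells, and $\theta|_A = \id$. In particular, a unitary normalizing $A$ commutes with $A$, so $A$ is singular. The set $L$ is the set of values of $\kappa$ in $(0,1)$, so different sets $L$ give non-conjugate MASAs.

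{\bf Every $\theta \in \Aut(M,A)$ is inner on each $P^t$.} Fix $t$ and omit it from the notation. Let $\sigma(z) = w^*\theta(wzw^*)w$. This is an automorphism of $fMf$ that fixes $A^t$ pointwise. It preserves $\cH_e$ for the three edges $e$. Hence it preserves $f_i P f_4$ for $i \leq 3$, and so also the algebra $fPf$ that these spaces generate.

Let $v \in P_0$ be a partial isometry from $f_2$ to $f_1$. Let $X$ and $Y$ be the sets of branches under $f_1$ and $f_2$, with their normalized measures. We have seen that $\nu_v$ is a product measure. So if $A_k$ has $n$ cells under each of $f_1$ and $f_2$, then $v_{pq} = n^{1/2}pvq$ is a partial isometry from $q$ to $p$ for all cells $p \leq f_1$ and $q \leq f_2$ of $A_k$. Thus $1_{p \times q} \mapsto pvq$ extends to a multiple of a unitary $g \mapsto g \cdot v$ from $\rL^2(X \times Y)$ onto $f_1\rL^2(P)f_2$. Write $\sigma(v) = g \cdot v$, and let $g_k$ be the function obtained by averaging $g$ over the products of cells of $A_k$.

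For $y \in Y$, let $q$ be the cell of $A_k$ containing $y$ and put
$$u_k(y) = \sum_{p \leq f_1} \sigma(v_{pq})v_{pq}^* \in \cU(f_1Pf_1).$$
The $v_{pq}v_{p'q}^*$ span $f_1P_kf_1$, so $\sigma = \Ad(u_k(y))$ on this algebra. Regard $g_k(\cdot, y)$ as an element of $A_kf_1$. Then
$$\|u_k(y) - g_k(\cdot, y)\|_2^2 = n \sum_p \|p(\sigma(v) - g_k \cdot v)q\|_2^2.$$
The average of this over $y$ is $\|(g - g_k) \cdot v\|_2^2$, which tends to $0$. So for some $y$, a subsequence of $(u_k(y))_k$ converges in $\|\cdot\|_2$ to $g(\cdot, y)$. The limit is a unitary that implements $\sigma$ on $f_1Pf_1$.

Consequently, there is a partial isometry $r \in M$ from $f_1$ to $\theta(f_1)$ with $\theta(z) = rzr^*$ for all $z \in f_1Pf_1$. If $(e_{ij})$ are matrix units of $P_0$ with $e_{11} = f_1$, the unitary $\sum_i \theta(e_{i1}) r e_{1i}$ implements $\theta$ on $P$.

{\bf Every $\theta \in \Aut(M,A)$ is inner on each $N_j$.} Let $t_1, t_2, t_3$ be the indices assigned to $j$. By the previous step, some inner perturbation $\theta'$ of $\theta$ is the identity on $P^{t_3}$, and it agrees on $P^{t_1}$ and $P^{t_2}$ with inner automorphisms $\Ad(v_1)$ and $\Ad(v_2)$. Let $x$ belong to our dense subset of $\cU(N_j)$. For every $\delta = 2^{-r}$, there is a task $(j, x, u_1, u_2, \delta)$ with $\|u_1 - v_1\|_2 \leq \delta$ and $\|u_2 - v_2\|_2 \leq \delta$. By (P1), $|1 - \langle x, \theta'(x)\rangle| \leq 16\delta^{1/4}$. Hence $\theta'(x) = x$, and $\theta'$ is the identity on $N_j$.
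\end{proof}

\begin{cor}\label{cor-main}
A separable ${\rm II_1}$ factor $M$ has a continuum of pairwise non-conjugate supersingular MASAs in each of the following cases.
\begin{itemize}
\item[(a)] $M$ has a properly infinite pair.
\item[(b)] $M$ has property Gamma, that is, $M$ is not full.
\item[(c)] $M$ has a Cartan subalgebra, or $M = R \rtimes \Lambda$ for a countable group $\Lambda$.
\item[(d)] $M$ is generated by subfactors $N_1$ and $N_2$ that have properly infinite pairs and satisfy $(N_1 \cap N_2)' \cap M = \C 1$.
\item[(e)] $M$ is a tensor product of two ${\rm II_1}$ factors.
\end{itemize}
\end{cor}

\begin{proof}
An inner automorphism that fixes a MASA pointwise is implemented by a unitary of this MASA. So (a) follows from Theorem \ref{thm-main} applied to the single subfactor $M$.

(b) The algebra $M' \cap M^\omega$ is diffuse \cite{Di69}, and it is contained in $(B' \cap M)^\omega$ for every matrix subalgebra $B$. Given a dense sequence $(x_l)$ in $M$, we can therefore choose successively commuting copies of $\mathbf M_{2^k}(\C)$ whose diagonal projections $p_i^k$ satisfy $\|\sum_i p_i^k x_l p_i^k - x_l\|_2 \leq 2^{-k}$ for $l \leq k$. They generate a hyperfinite subfactor $R_1$. The projections $\sum_i p_i^k \otimes (p_i^k)^{\op}$ tend strongly to $1$ on $\rL^2(M)$ and to $0$ on the coarse $R_1$-bimodule. So $(R_1, R_1)$ is a properly infinite pair.

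(c) A Cartan subalgebra $D$ is contained in a hyperfinite subfactor $R_1$, generated by $D$ and a normalizing unitary that acts ergodically on $D$. The $D$-bimodule $\rL^2(M)$ is supported on countably many graphs, so it is disjoint from the coarse $D$-bimodule. Hence $(R_1, R_1)$ is properly infinite. If $M = R \rtimes \Lambda$, then $\rL^2(M)$ is a direct sum of irreducible $R$-bimodules, whereas the coarse $R$-bimodule has no irreducible subbimodule.

(d) Take $A$ as in Theorem \ref{thm-main} for $N_1, N_2$, and let $\theta \in \Aut(M,A)$ agree with $\Ad(u_i)$ on $N_i$. Then $u_2^*u_1$ commutes with $N_1 \cap N_2$, so it is a scalar. Thus $\theta = \Ad(u_1)$.

(e) Let $M = M_1 \overline{\otimes} M_2$ and choose irreducible hyperfinite subfactors $R_i \subset M_i$ by \cite{Po81}. The subfactors $M_1 \overline{\otimes} R_2$ and $R_1 \overline{\otimes} M_2$ have property Gamma. By the proof of (b), they satisfy the assumptions of (d).
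\end{proof}

\section{A factor with a generic MASA}\label{section:generic}

The MASAs of Theorem \ref{thm-main} are of a very special form. In this section we show that, for some factors, this cannot be avoided. Let $D = \rL^\infty(\{0,1\}^{\N})$, with the uniform product measure. Denote by $\Emb(M)$ the Polish space of unital trace preserving embeddings $D \to M$, with the topology of pointwise $\|\cdot\|_2$-convergence. The Polish group $\Aut(M)$ acts on it continuously.

An {\em $l$-partition} is a family of projections of trace $2^{-l}$, indexed by $\{0,1\}^l$, with sum $1$. Refinement is understood with respect to extension of words. Each $\iota \in \Emb(M)$ has an $l$-partition for every $l$, the image of the cylinder sets.

Let $\mathcal M = \prod_\omega \mathbf M_{2^k}(\C)$ be a tracial ultraproduct along a nonprincipal ultrafilter. For finite tuples in $\mathcal M$, write $a \equiv b$ if they have the same type, that is, if all formulas of the continuous logic of tracial von Neumann algebras take the same value at $a$ and $b$. We use the following facts from \cite{FHS14}. Formulas include the real and imaginary parts of $\ast$-moments. They are bounded and uniformly $\|\cdot\|_2$-continuous, uniformly over all tracial algebras, and a countable set of them is uniformly dense. Their value in $\mathcal M$ is the limit along $\omega$ of their values in the coordinates. Finally, $\mathcal M$ is countably saturated, so if $a \equiv b$ and $c \in \mathcal M$, there is $d \in \mathcal M$ with $(a,c) \equiv (b,d)$.

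The next lemma compares concentration of measure with the small dimension of the commutant of a fine partition. The second ingredient comes from \cite{Vo96}. Concentration for formulas on matrix algebras also appears in \cite{FJP23}.

\begin{lem}\label{lem-concentration}
Let $c$ be a finite tuple in $\mathcal M$, $\pi$ an $m$-partition in $\mathcal M$ and $\varepsilon > 0$. There is a refinement $\pi'$ of $\pi$ with the following property. For every $l$ and all $l$-partitions $\sigma_1, \sigma_2$ refining $\pi'$, there are $v_1, v_2 \in \cU(\mathcal M)$ with $\|v_i - 1\|_2 \leq \varepsilon$ and $(c, v_1\sigma_1v_1^*) \equiv (c, v_2\sigma_2v_2^*)$.
\end{lem}

\begin{proof}
Put $d = 2^k$. Let $\Delta_l$ be the standard diagonal $l$-partition, in $\mathbf M_d(\C)$ for $k \geq l$ as well as in $\mathcal M$. Let $H_l$ be the group of unitaries of $\mathbf M_d(\C)$ commuting with $\Delta_l$. After a unitary conjugation, we may assume that $\pi = \Delta_m$. The group $H_m$ is a product of $2^m$ unitary groups. By \cite[Corollary 17]{MM13}, there is $\gamma > 0$, depending only on $m$, such that for every $r > 0$ and all large $d$, the Haar measure of $H_m$ satisfies
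\begin{equation}\label{eq-concentration}
\mathbf P(S) \geq \tfrac12 \quad \Longrightarrow \quad \mathbf P\{u : \operatorname{dist}_2(u, S) > r\} \leq \exp(-\gamma r^2d^2),
\end{equation}
where $\operatorname{dist}_2$ refers to the normalized trace. Choose $n \geq m$ such that
$$2^{1-n}\log(1 + 4/\varepsilon) < \gamma\varepsilon^2/4.$$

Lift $c$ to a bounded sequence $(c_k)$. Let $(\varphi_i)$ enumerate, for all $l$ at once, dense sets of formulas in $c$ and an $l$-partition, and let $l_i$ be the level corresponding to $\varphi_i$. Let $m_{i,k}$ be a median of $u \mapsto \varphi_i(c_k, u\Delta_{l_i}u^*)$ on $H_m$. By \eqref{eq-concentration} and uniform continuity, there are integers $j_k \to \infty$ such that, for large $k$, the set
$$S_k = \{u \in H_m : |\varphi_i(c_k, u\Delta_{l_i}u^*) - m_{i,k}| \leq 1/j_k \text{ for all } i \leq j_k\}$$
has measure at least $1/2$.

The commutant of $\Delta_n$ has real dimension $2^{1-n}d^2$. So $H_n$ has an $\varepsilon/2$-net, for the operator norm, with at most $(1 + 4/\varepsilon)^{2^{1-n}d^2}$ elements. Apply \eqref{eq-concentration} with $r = \varepsilon/2$ and take a union bound over this net. For large $k$ we obtain $u_k \in H_m$ such that $\operatorname{dist}_2(u_kh, S_k) \leq \varepsilon$ for every $h \in H_n$. Put $u = (u_k)^\omega$ and $\pi' = u\Delta_nu^*$.

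Every $l$-partition refining $\pi'$ has the form $\sigma = uh\Delta_lh^*u^*$, where $h = (h_k)^\omega$ with $h_k \in H_n$. Choose $g_k \in S_k$ within $\varepsilon$ of $u_kh_k$ and put $v = (g_kh_k^*u_k^*)^\omega$. Then $\|v - 1\|_2 \leq \varepsilon$. Whenever $l_i = l$, we have $\varphi_i(c, v\sigma v^*) = \lim_{k \to \omega} m_{i,k}$, which does not depend on $\sigma$.
\end{proof}

\begin{thm}\label{thm-generic}
There is a separable ${\rm II_1}$ factor $M$ such that $\Aut(M)$ has a comeager orbit in $\Emb(M)$.

For every $\iota$ in this orbit, $A = \iota(D)$ is a MASA, and every trace preserving automorphism of $A$ extends to an automorphism of $M$.
\end{thm}

\begin{proof}
By repeatedly adding countably many elements, we obtain a countable unital $\ast$-subalgebra $M_0 \subset \mathcal M$ over $\Q + {\rm i}\Q$ with the following properties.
\begin{itemize}
\item[(a)] $M_0$ is closed under $x \mapsto \exp({\rm i}(x + x^*))$. Every partition in $M_0$ has refinements of all levels in $M_0$. For $x \in M_0$, the scalar $\tau(x)$ is a $\|\cdot\|_2$-limit of averages of conjugates of $x$ by unitaries of $M_0$.
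\item[(b)] If $a \equiv b$ are tuples in $M_0$ and $c \in M_0$, there is $d \in M_0$ with $(a,c) \equiv (b,d)$.
\item[(c)] If $c$ and $\pi$ are in $M_0$ and $\varepsilon$ is rational, $M_0$ contains a partition $\pi'$ as in Lemma \ref{lem-concentration}. It also contains the corresponding $v_1, v_2$ whenever $\sigma_1, \sigma_2$ are in $M_0$.
\end{itemize}
Let $M$ be the weak closure of $M_0$. By (a), it is a separable ${\rm II_1}$ factor, and for each partition $\pi$ in $M_0$, the unitaries of $\pi' \cap M_0$ are dense in those of $\pi' \cap M$ (in this sentence the prime denotes the commutant). So the refinements of $\pi$ in $M_0$ are dense among its refinements in $M$. By (b) and a back-and-forth argument, tuples $a \equiv b$ in $M_0$ are conjugate by a trace preserving $\ast$-automorphism of $M_0$, hence by an automorphism of $M$.

All the orbits in $\Emb(M)$ are dense, since $l$-partitions are unitarily conjugate. By \cite[Proposition 3.2]{BMT17}, there is a comeager orbit provided that the following holds. For every neighborhood $V$ of the identity in $\Aut(M)$ and every nonempty open set $U$, there is a nonempty open set $U' \subset U$ such that $V W_1 \cap W_2 \neq \emptyset$ for all nonempty open sets $W_1, W_2 \subset U'$.

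Choose a tuple $c$ of contractions in $M_0$ and a rational $\varepsilon > 0$ such that $V$ contains every automorphism moving each entry of $c$ by at most $8\varepsilon$. Choose an $m$-partition $\pi$ in $M_0$ such that $U$ contains every embedding with $m$-partition $\pi$. Let $\pi'$ be the $n$-partition given by (c). Let $U'$ consist of the embeddings in $U$ whose $n$-partition is $h\pi'h^*$ for some $h \in \cU(M)$ with $\|h - 1\|_2 < \varepsilon$. This set is nonempty. It is open because close partitions are conjugate by a unitary close to $1$.

Let $W_1, W_2 \subset U'$ be nonempty and open. There are $l$-partitions $\sigma_1, \sigma_2$ in $M_0$ refining $\pi'$, and unitaries $h_i$ with $\|h_i - 1\|_2 < \varepsilon$, such that $W_i$ contains every embedding with $l$-partition $h_i\sigma_ih_i^*$. Take $v_1, v_2 \in M_0$ as in (c), and $\alpha \in \Aut(M)$ fixing $c$ and sending $v_1\sigma_1v_1^*$ to $v_2\sigma_2v_2^*$. The automorphism $\Ad(h_2v_2^*) \circ \alpha \circ \Ad(v_1h_1^*)$ belongs to $V$ and sends $h_1\sigma_1h_1^*$ to $h_2\sigma_2h_2^*$. So $VW_1 \cap W_2 \neq \emptyset$, and there is a comeager orbit $\mathcal O$.

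Let $A_l$ be the span of the $l$-partition of $\iota$. The range of $\iota$ is a MASA if and only if $\inf_l \|\rE_{A_l' \cap M}(x) - \rE_{A_l}(x)\|_2 = 0$ for all $x \in M_0$. This condition defines a nonempty invariant $G_\delta$ set, which is therefore dense and contains $\mathcal O$. Finally, let $T$ be a trace preserving automorphism of $D$. The homeomorphism $\iota \mapsto \iota \circ T$ commutes with the action of $\Aut(M)$, so it preserves the unique comeager orbit. Thus for $\iota \in \mathcal O$ there is $\theta \in \Aut(M)$ with $\iota \circ T = \theta \circ \iota$.
\end{proof}

\section{Open problems}

By Corollary \ref{cor-main} and Popa's result recalled in the introduction, a separable ${\rm II_1}$ factor without supersingular MASAs must be full and prime, have no properly infinite pair, and have an uncountable outer automorphism group. The free group factors meet all these conditions. The absence of properly infinite pairs in them is a consequence of free entropy theory (see \cite{GP98} and \cite[Theorem 2.9]{Po19}). Theorem \ref{thm-main} gives MASAs satisfying (S1) in these factors, but the projection $\Pi$ of Lemma \ref{lem-test} is no longer available.

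\begin{prob}
Is there a substitute for Lemma \ref{lem-test} that holds in every full factor?
\end{prob}

If $A \subset M$ is supersingular, then every automorphism of $M$ that is inner on $A$ is inner. So a negative answer to Popa's question would follow from a factor in which every abelian subalgebra is fixed pointwise by some outer automorphism. The factors of Theorem \ref{thm-generic} have many automorphisms, and they are natural candidates. However, our argument only concerns their generic MASAs.

\begin{prob}
Do the factors constructed in Theorem \ref{thm-generic} have supersingular MASAs?
\end{prob}

\end{document}
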